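\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp sup-norm estimates for convolution powers of complex-valued functions on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
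We study the convolution powers $\phi^{(n)}$ of a complex-valued function on $\Z^d$ whose Fourier transform attains its maximum modulus only at points of positive or imaginary homogeneous type. Bui and Randles proved that $\phi^{(n)}=O(n^{-\mu_\phi})$ on compact sets, under restrictions on the drifts and homogeneous orders. They conjectured that $\|\phi^{(n)}\|_\infty\asymp n^{-\mu_\phi}$, possibly under some restriction on the order. We settle this conjecture. The estimate holds, for arbitrary drifts, whenever $d\leq 3$ or $\mu_\phi\leq 1/2$. In every dimension $d\geq 4$ it fails for finitely supported functions with $\mu_\phi$ arbitrarily close to $1/2$. For isotropic expansions we find the optimal rate of decay in every dimension. We also show that the estimate on compact sets needs neither restriction.
\end{abstract}

\section{Introduction}

The convolution powers of $\phi\in\ell^1(\Z^d)$ are given by $\phi^{(1)}=\phi$ and $\phi^{(n)}=\phi^{(n-1)}\ast\phi$. For a probability distribution, their decay is described by the local limit theorem. Complex-valued $\phi$ arise in data smoothing and in finite difference schemes \cite{Th,DSC}, and their powers can disperse as well as diffuse. This article concerns the decay of $\|\phi^{(n)}\|_\infty=\sup_{x\in\Z^d}|\phi^{(n)}(x)|$ in the presence of dispersion.

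Let $\mathcal S_d$ be the space of $\phi:\Z^d\to\C$ with $\sum_x|x|^N|\phi(x)|<\infty$ for all $N$, and put $\widehat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$. We normalize $\phi$ so that $\sup|\widehat\phi|=1$ and write $\Omega(\phi)=\{\xi\in(-\pi,\pi]^d:|\widehat\phi(\xi)|=1\}$. For $\xi_0\in\Omega(\phi)$ and small $\xi$, consider an expansion
\begin{equation}\label{eq:Gamma}
\Gamma_{\xi_0}(\xi):=\log\frac{\widehat\phi(\xi_0+\xi)}{\widehat\phi(\xi_0)}=i\alpha\cdot\xi-i\big(Q(\xi)+\widetilde Q(\xi)\big)-\big(R(\xi)+\widetilde R(\xi)\big).
\end{equation}
Here $\alpha\in\R^d$ is the \textbf{drift}, $Q$ and $R$ are real polynomials without constant or linear terms, and $\widetilde Q$ and $\widetilde R$ are smooth and real. A function is \textbf{positive definite} if it vanishes at $0$ and is positive elsewhere. For an endomorphism $E$ of $\R^d$, we write $t^E=\exp((\ln t)E)$ and denote the transpose by $E^*$.

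\begin{definition}\label{def:types}
Suppose that $R$ is positive definite, that $\widetilde R=o(R)$ at $0$, and that for some $k\geq1$ and some $E$ with $\lim_{t\to0}\|t^E\|=0$,
\[
Q(t^E\xi)=tQ(\xi)\qquad\mbox{and}\qquad R(t^E\xi)=t^kR(\xi)\qquad(t>0,\ \xi\in\R^d).
\]
\begin{enumerate}
\item The point $\xi_0$ is of \textbf{positive homogeneous type} if $k=1$ and $\widetilde Q=o(R)$ at $0$.
\item The point $\xi_0$ is of \textbf{imaginary homogeneous type} if $k>1$, $|Q|$ is positive definite, and $\widetilde Q=o(|Q|)$ at $0$.
\end{enumerate}
Its \textbf{homogeneous order} is $\mu=\tr E$. A normalized $\phi\in\mathcal S_d$ is \textbf{admissible} if each point of $\Omega(\phi)$ is of one of these types.
\end{definition}

\noindent This is an equivalent form of Definition 3.1 of \cite{BR}; see Remark \ref{rmk:equiv}. We attach the point as a subscript to $\alpha,\mu,E,\dots$ when necessary. If $\phi$ is admissible, the points of $\Omega(\phi)$ are isolated, hence finite in number, and we put $\mu_\phi=\min_{\xi\in\Omega(\phi)}\mu_\xi$. The estimate in question is
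\begin{equation}\label{eq:conj}
C'n^{-\mu_\phi}\leq\|\phi^{(n)}\|_\infty\leq Cn^{-\mu_\phi}\qquad(n\geq1),
\end{equation}
with positive constants $C$ and $C'$.

Randles and Saloff-Coste proved \eqref{eq:conj} for finitely supported functions on $\Z$ \cite{RSC15}, and on $\Z^d$ when all points are of positive homogeneous type \cite{RSC17}. In the latter case, much finer estimates were recently obtained by Alves, Randles and Valdovinos \cite{ARV}. Points of imaginary homogeneous type in several dimensions were first treated by Bui and Randles \cite{BR}, who developed a generalized polar-coordinate formula for the purpose. Their Theorem 3.2 gives $|\phi^{(n)}(x)|\leq C_Kn^{-\mu_\phi}$ for $x$ in a compact set $K$, provided that every such point has $\alpha=0$ and $\mu<1$. Randles \cite{Ra} extended this estimate and proved local limit theorems, still for $\mu<1$ and on sets of the form $n\alpha+n^{E^*}K$. In the discussion after their theorem, Bui and Randles conjectured that \eqref{eq:conj} holds for admissible $\phi$, possibly under some restriction on the homogeneous order. We determine that restriction.

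By Lemma \ref{lem:normal} below, we may and do take $E$ to be diagonalizable with eigenvalues $1/m_1,\dots,1/m_d$, where $2\leq m_1\leq\dots\leq m_d$ are integers. We call $\mathbf m=(m_1,\dots,m_d)$ the \textbf{degrees} of the point. Set
\begin{equation}\label{eq:h}
q=\max\big\{1,\#\{j:m_j=2\}\big\},\qquad h=\frac q2+\frac1{m_{q+1}}+\frac1{m_{q+2}},\qquad\gamma=\mu-\Big(1-\frac1k\Big)(\mu-h)_+,
\end{equation}
where terms with index greater than $d$ are omitted. Note that $\gamma\geq\min\{\mu,h\}$, and that $\gamma=\mu$ if $k=1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\phi$ be admissible and put $\gamma_\phi=\min_{\xi\in\Omega(\phi)}\gamma_\xi$. There are positive constants $C$ and $C'$ such that
\[
C'n^{-\mu_\phi}\leq\|\phi^{(n)}\|_\infty\leq Cn^{-\gamma_\phi}\qquad(n\geq1).
\]
In particular, \eqref{eq:conj} holds if $\mu_\phi\leq h_\xi$ for every $\xi$ of imaginary homogeneous type. This is always so when $d\leq3$ or $\mu_\phi\leq1/2$.
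\end{theorem}

\noindent The loss $\mu_\phi-\gamma_\phi$ does occur. In the next theorem, $h=1/2+2/m$.

\begin{theorem}\label{thm:sharp}
Let $d\geq3$, and let $m\geq4$ and $2\leq m_1\leq m$ be even. Put $a=1$ if $m_1\leq m/2$ and $a=2$ otherwise. Let $k$ be such that $km_1$ and $km$ are even integers and $km_1>am/2$. There is a finitely supported admissible $\phi$ on $\Z^d$ with $\Omega(\phi)=\{0\}$, for which $0$ is of imaginary homogeneous type with drift $0$, degrees $(m_1,m,\dots,m)$ and the given $k$, and
\[
\|\phi^{(n)}\|_\infty\geq cn^{-\kappa}\qquad(n\geq1),\qquad\mbox{where}\quad c>0\quad\mbox{and}\quad\kappa=h+\frac{2+a(d-3)-m_1}{2km_1}.
\]
\end{theorem}

\noindent If $m_1\in\{m/2,m\}$, then $\kappa=h+(\mu-h)/k$, which equals $\gamma$ when $\mu\geq h$. So for isotropic degrees $(m,\dots,m)$, the exponent in Theorem \ref{thm:main} is optimal for every $d$, $m$ and $k$. Together, the two theorems answer the conjecture.

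\begin{corollary}\label{cor:class}
Let $d\geq1$.
\begin{enumerate}
\item Given $\mu>0$, the estimate \eqref{eq:conj} holds for every admissible $\phi$ on $\Z^d$ with $\mu_\phi\leq\mu$ if and only if $d\leq3$ or $\mu\leq1/2$.
\item Given an even $m\geq4$, it holds for every admissible $\phi$ on $\Z^d$ whose points of imaginary homogeneous type have degrees $(m,\dots,m)$ if and only if $d\leq m/2+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. If $d\geq4$ and $\mu>1/2$, apply Theorem \ref{thm:sharp} with $m_1=2$ and $m$ so large that $\mu_\phi=1/2+(d-1)/m\leq\mu$. Since $h<\mu_\phi$, we have $\kappa<\mu_\phi$ for large $k$. If $d>m/2+2$, apply it with $m_1=m$ and $k=2$; then $h<\kappa<d/m=\mu_\phi$.
\end{proof}

\noindent For degrees not covered by Theorem \ref{thm:sharp}, the condition $\mu\leq h$ remains sufficient, but we do not claim that it is necessary.

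Our last theorem shows that the hypotheses on drift and order in Theorem 3.2 of \cite{BR} can simply be deleted, and it gives a local limit theorem which is uniform on $\Z^d$. For $\xi\in\Omega(\phi)$, put $P=R+iQ$ if $k=1$ and $P=iQ$ if $k>1$. Define the \textbf{attractor} $H_\xi(y)=(2\pi)^{-d}\int e^{-P(\eta)-iy\cdot\eta}\,d\eta$ as a tempered distribution.

\begin{theorem}\label{thm:local}
Let $\phi$ be admissible and let $K\subseteq\R^d$ be compact.
\begin{enumerate}
\item There is a constant $C_K$ with $|\phi^{(n)}(x)|\leq C_Kn^{-\mu_\phi}$ for all $x\in K\cap\Z^d$ and $n\geq1$.
\item Each $H_\xi$ is a continuous function. If $\mu_\phi<h_\xi$ for every $\xi$ of imaginary homogeneous type, then, uniformly for $x\in\Z^d$,
\begin{equation}\label{eq:LLT}
\phi^{(n)}(x)=n^{-\mu_\phi}\sum_{\xi\in\Omega(\phi):\,\mu_\xi=\mu_\phi}\widehat\phi(\xi)^ne^{-ix\cdot\xi}H_\xi\big(n^{-E_\xi^*}(x-n\alpha_\xi)\big)+o(n^{-\mu_\phi}).
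\end{equation}
\item If $\Omega(\phi)$ is a single point, of any order, then \eqref{eq:LLT} holds uniformly for $x\in(n\alpha+n^{E^*}K)\cap\Z^d$.
\end{enumerate}
\end{theorem}

\noindent The hypothesis of Item 2 holds if $\mu_\phi<1/2$. It also holds if $d\leq3$ and $m_1>2$ at every point of imaginary homogeneous type, which is the analogue of the one-dimensional condition in \cite{RSC15}.

We now describe the method and its sources. The proof in \cite{BR} applies the Van der Corput lemma along the orbits $t\mapsto t^E\eta$. This works only while the linear part of the phase is too small to create critical points. We instead analyze the critical points, which may be very degenerate. Related estimates for higher-order Schr\"odinger equations are known under nondegeneracy or convexity assumptions \cite{KAY,ZYF}; we assume neither. Euler's identity reduces the problem to a polynomial in two variables with positive definite principal part, for which we prove a sublevel set estimate that is stable under perturbation. The stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ} turns this into an oscillatory estimate. Stability in two variables goes back to Karpushkin \cite{Ka} and to Phong, Stein and Sturm \cite{PSS}. We borrow from them the use of Weierstrass preparation, clusters of roots and rescaling, and we identify the exponent by means of classical invariants of binary forms. Our counterexamples use the fact, discovered by Varchenko \cite{Va}, that in three or more real variables a small perturbation can slow the decay of an oscillatory integral.

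Section \ref{sec:prelim} puts \eqref{eq:Gamma} in a normal form and states the oscillatory integral estimate, Theorem \ref{thm:stable}. Section \ref{sec:conv} deduces the results above, with the counterexamples in Subsection \ref{subsec:ex}. Section \ref{sec:proof} proves Theorem \ref{thm:stable}.

\section{Homogeneous expansions and stable decay}\label{sec:prelim}

The \textbf{weight} of a monomial $\xi^\beta$ is $\sum_j\beta_j/m_j$. Convergence in $C^\infty$ means locally uniform convergence of all derivatives. The first assertion below is essentially contained in \cite{RSC17,ARV}.

\begin{lemma}\label{lem:normal}
In Definition \ref{def:types}, $E$ can be replaced by an endomorphism of the same trace which equals $\diag(1/m_1,\dots,1/m_d)$ in some basis. The $m_j\geq2$ are integers, and they are even if $d\geq2$. Furthermore,
\[
\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi-iA(\xi)-B(\xi),
\]
where $A$ is a real polynomial, $B$ is smooth and complex-valued, and, in $C^\infty$ as $t\to0$,
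\[
A_t(\xi):=t^{-1}A(t^E\xi)\to Q(\xi)\qquad\mbox{and}\qquad B_t(\xi):=t^{-k}B(t^E\xi)\to R(\xi).
\]
\end{lemma}
\begin{proof}
Let $S$ be the semisimple part of $E$. Its eigenvalues $\lambda_j$ have positive real parts. On polynomials of bounded degree, the operator $E\xi\cdot\nabla$ has semisimple part $S\xi\cdot\nabla$. Hence $S\xi\cdot\nabla Q=Q$ and $S\xi\cdot\nabla R=kR$. In complex coordinates diagonalizing $S$, every monomial of $Q$ therefore satisfies $\sum\beta_j\lambda_j=1$, and every monomial of $R$ satisfies $\sum\beta_j\lambda_j=k$. These equations persist on taking real parts. So we may replace $E$ by the real endomorphism which acts as $\Re\lambda$ on the $\lambda$-eigenspace of $S$.

Work in a real eigenbasis. On the $j$th axis, $Q$ (if $k>1$) or $R$ (if $k=1$) is a nonzero monomial. Its degree $m_j\geq2$ is the reciprocal of the $j$th eigenvalue. If $d\geq2$, this polynomial has constant sign on the connected set $\R^d\setminus\{0\}$, so $m_j$ is even.

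For each $\xi$ we have $\widetilde Q(t^E\xi)=o(t)$ and $\widetilde R(t^E\xi)=o(t^k)$. Thus the Taylor series of $\widetilde Q$ and $\widetilde R$ contain only monomials of weight greater than $1$ and $k$, respectively. If the Taylor series of a smooth $G$ contains only monomials of weight greater than $\nu$, then Taylor's theorem, applied to the derivatives of $G$, gives $t^{-\nu}G(t^E\xi)\to0$ in $C^\infty$. Now let $A$ be $Q$ plus the Taylor terms of $\widetilde Q$ of weight at most $k$, and let $B=R+\widetilde R+i(Q+\widetilde Q-A)$.
\end{proof}

\begin{remark}\label{rmk:equiv}
In \cite{BR}, the remainders are required to be subhomogeneous or strongly subhomogeneous. This implies our little-$o$ conditions, by Subsection 2.1 of that article. Conversely, we have just seen that $t^{-1}\widetilde Q(t^E\xi)$ and $t^{-k}\widetilde R(t^E\xi)$ tend to $0$ in $C^\infty$. Since $t\partial_t$ acts on functions of $t^E\xi$ as $E\xi\cdot\nabla_\xi$, strong subhomogeneity of every order follows. So the two definitions agree.
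\end{remark}

\noindent A \textbf{Nash function} is a real-analytic function with semialgebraic graph. This class contains the polynomials and is closed under composition and under the implicit function theorem.

\begin{definition}
A Nash function $f$ defined near $\eta\in\R^d$ has \textbf{stable decay $h$} at $\eta$ if the following holds. For every Nash function $F(\xi,\tau)$ defined near $(\eta,0)\in\R^d\times\R^M$ with $F(\cdot,0)=f$, there are neighborhoods $U$ of $\eta$ and $T$ of $0$, and constants $C$ and $N$, such that
\[
\Big|\int e^{i\lambda F(\xi,\tau)}\psi(\xi)\,d\xi\Big|\leq C\lambda^{-h}\|\psi\|_{C^N}\qquad\mbox{for all }\lambda\geq1,\ \tau\in T,\ \psi\in C_c^\infty(U).
\]
\end{definition}

\noindent This property is unaffected by adding a constant to $f$, by changing its sign, or by a Nash change of coordinates.

\begin{theorem}\label{thm:stable}
Let $E=\diag(1/m_1,\dots,1/m_d)$, where $2\leq m_1\leq\dots\leq m_d$ are integers, and define $h$ by \eqref{eq:h}. Let $Q$ be a real polynomial such that $|Q|$ is positive definite and $Q(t^E\xi)=tQ(\xi)$. Then, for each $v\in\R^d$, the function $Q(\xi)+v\cdot\xi$ has stable decay $h$ at every point of $\R^d\setminus\{0\}$.
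\end{theorem}

\section{Estimates for convolution powers}\label{sec:conv}

Fix a point $\xi_0$ of either type, with $A$ and $B$ as in Lemma \ref{lem:normal}. Given a cutoff $\chi$ supported near $0$, define
\begin{equation}\label{eq:Hn}
H_n(y)=\frac1{(2\pi)^d}\int\exp\big(-iA_{1/n}(\eta)-n^{1-k}B_{1/n}(\eta)-iy\cdot\eta\big)\chi(n^{-E}\eta)\,d\eta .
\end{equation}

\begin{proposition}\label{prop:piece}
There is a $\chi\in C_c^\infty(\R^d)$, equal to $1$ near $0$ and with arbitrarily small support, for which the following hold.
\begin{enumerate}
\item $|H_n(y)|\leq Cn^{\mu-\gamma}$ for all $n\geq1$ and $y\in\R^d$.
\item $H_n\to H_{\xi_0}$ locally uniformly. The convergence is uniform on $\R^d$ if $k=1$ or $\mu<h$.
\item If $\alpha\neq0$, then $|H_n(n^{-E^*}z)|\leq C$ whenever $|z|\geq n|\alpha|/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use an eigenbasis of $E$ with determinant $\pm1$ for $\eta$, and the dual basis for $y$. Fix $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $0$. The function $\zeta_1(\theta)=\zeta(\theta)-\zeta(2^E\theta)$ is supported in a compact set $\mathcal A$ not containing $0$. Take $\chi(\xi)=\zeta(t_1^{-E}\xi)$ with $t_1$ small. Inserting $1=\zeta(\eta)+\sum_{j\geq1}\zeta_1(2^{-jE}\eta)$ into \eqref{eq:Hn} gives $H_n=\sum_{j\geq0}H_{n,j}$. Since $\Re B=-\log|\widehat\phi(\xi_0+\cdot)|\geq0$, we have $|H_{n,0}|\leq C$.

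For $j\geq1$, put $\lambda=2^j$, $t=\lambda/n$ and $v=\lambda^{E-I}y$. The substitution $\eta=\lambda^E\theta$ gives
\[
H_{n,j}(y)=\frac{\lambda^\mu}{(2\pi)^d}\int e^{-i\lambda(A_t(\theta)+v\cdot\theta)}\psi_{n,j}(\theta)\,d\theta,\qquad\psi_{n,j}(\theta)=e^{-nt^kB_t(\theta)}\chi(t^E\theta)\zeta_1(\theta).
\]
This vanishes unless $t\leq t_0$, where $t_0$ can be made as small as we like by the choice of $t_1$. For such $t$, the functions $B_t$ are bounded in each $C^N(\mathcal A)$, and $\Re B_t\geq2c>0$ on $\mathcal A$. With $\Lambda=n^{1-1/k}$ we have $nt^k=(\lambda/\Lambda)^k$, and so
\[
\|\psi_{n,j}\|_{C^N}\leq C_Ne^{-c(\lambda/\Lambda)^k}.
\]
If $k=1$, this gives $|H_{n,j}|\leq C\lambda^\mu e^{-c\lambda}$, and Items 1 and 3 follow.

Let $k>1$. Euler's identity $E\theta\cdot\nabla Q=Q$ shows that $\nabla Q\neq0$ on $\mathcal A$. Choose $M$ with $2/M\leq|\nabla Q|\leq M/2$ there, and call $j$ \emph{resonant} for $y$ if $1/M\leq|v|\leq M$. If $j$ is not resonant and $t_0$ is small, then $|\nabla A_t+v|\geq c(1+|v|)$ on $\mathcal A$. Repeated integration by parts gives
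\begin{equation}\label{eq:nonres}
|H_{n,j}(y)|\leq C\lambda^{-1}.
\end{equation}
For resonant $j$, we apply Theorem \ref{thm:stable} to the families $Q(\theta)+v_0\cdot\theta+\sum_{|\beta|\leq\deg A}\tau_\beta\theta^\beta$ with $|v_0|\leq M$. The coefficients of $A_t-Q$ tend to $0$ with $t$. By the compactness of $\mathcal A$ and of the ball $\{|v_0|\leq M\}$, together with a partition of unity, we obtain for small $t_0$ that
\begin{equation}\label{eq:res}
|H_{n,j}(y)|\leq C\lambda^{\mu-h}e^{-c(\lambda/\Lambda)^k}\leq C\Lambda^{(\mu-h)_+}=Cn^{\mu-\gamma}.
\end{equation}
The eigenvalues of $E$ are at most $1/2$, so $|v|$ shrinks by a factor of at least $\sqrt2$ when $j$ increases by one. Hence the number of resonant $j$ is bounded independently of $y$, and Item 1 follows. If $y=n^{-E}z$ with $|z|\geq n|\alpha|/2$, then
\[
|v|=|t^{E-I}z|/n\geq t_0^{-1/2}|\alpha|/2>M
\]
for small $t_0$. No nonzero term is then resonant, and Item 3 follows.

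It remains to prove Item 2, for $k\geq1$. By Lemma \ref{lem:normal}, for each fixed $J$ the sum $\sum_{j\leq J}H_{n,j}(y)$ converges, uniformly in $y$, to
\[
\frac1{(2\pi)^d}\int e^{-P(\eta)-iy\cdot\eta}\zeta(2^{-JE}\eta)\,d\eta .
\]
As $J\to\infty$, these functions tend to $H_{\xi_0}$ as tempered distributions. So it suffices to show that $\sum_{j>J}|H_{n,j}(y)|\to0$ uniformly in $n$ and in the relevant $y$. For $k=1$ this is clear. For $\mu<h$ it follows from \eqref{eq:nonres} and the first inequality in \eqref{eq:res}. In general, a resonant $j$ satisfies $2^j\leq M^2|y|^2$, so for bounded $y$ it follows from \eqref{eq:nonres} alone.
\end{proof}

\noindent Our lower bounds rest on the next lemma.

\begin{lemma}\label{lem:dual}
For each $\psi\in C_c^\infty(\R^d)$ there is a constant $C_\psi$ such that
\[
|\det L|\,\Big|\int\widehat\phi(\xi_0+L\theta)^ne^{-iz\cdot L\theta}\psi(\theta)\,d\theta\Big|\leq C_\psi\|\phi^{(n)}\|_\infty
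\]
for all $n\geq1$, all $\xi_0,z\in\R^d$, and all invertible $L$ with $\|L\|\leq1$.
\end{lemma}
\begin{proof}
The integral equals $\sum_x\phi^{(n)}(x)e^{ix\cdot\xi_0}\int e^{iL^*(x-z)\cdot\theta}\psi(\theta)\,d\theta$. Its modulus is therefore at most
\[
C\|\phi^{(n)}\|_\infty\sum_{x\in\Z^d}(1+|L^*(x-z)|)^{-d-1}.
\]
Since $\|L\|\leq1$, each summand is comparable to its average over the unit cube centered at $x$. Thus the sum is $O(|\det L|^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
For each $\xi\in\Omega(\phi)$, choose a cutoff as in Proposition \ref{prop:piece}, so that the translated cutoffs have disjoint supports on the torus. Denote the function \eqref{eq:Hn} by $H_{\xi,n}$. Outside the neighborhoods on which the cutoffs equal $1$, we have $|\widehat\phi|\leq\varrho<1$. Fourier inversion gives
\begin{equation}\label{eq:decomp}
\phi^{(n)}(x)=\sum_{\xi\in\Omega(\phi)}n^{-\mu_\xi}\widehat\phi(\xi)^ne^{-ix\cdot\xi}H_{\xi,n}\big(n^{-E_\xi^*}(x-n\alpha_\xi)\big)+O(\varrho^n),
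\end{equation}
uniformly in $x$. Item 1 of the proposition now yields the upper bound in Theorem \ref{thm:main}.

For the lower bound, take $\xi_0$ with $\mu_{\xi_0}=\mu_\phi$, and $\psi$ with $\int e^{-P}\psi\neq0$. Apply Lemma \ref{lem:dual} with $L=n^{-E}$ and $z=n\alpha$. By Lemma \ref{lem:normal}, the modulus of the integral tends to $|\int e^{-P}\psi|$. This gives the bound for large $n$, and hence for all $n$, because $\phi^{(n)}$ never vanishes identically. The last assertions of Theorem \ref{thm:main} follow from $\gamma\geq\min\{\mu,h\}$, from $h\geq1/2$, and from
\[
\mu-h=\sum_{j\leq q}\Big(\frac1{m_j}-\frac12\Big)+\sum_{j>q+2}\frac1{m_j},
\]
which is nonpositive when $d\leq3$.

Let $x\in K$. The term of \eqref{eq:decomp} indexed by $\xi$ is $O(n^{-\mu_\xi})$. This follows from Item 2 of the proposition if $\alpha_\xi=0$, and from Item 3, for large $n$, if $\alpha_\xi\neq0$. Item 1 of Theorem \ref{thm:local} follows. Under the hypothesis of Item 2 of that theorem, every $\xi$ with $\mu_\xi>\mu_\phi$ has $\gamma_\xi>\mu_\phi$, and so contributes $o(n^{-\mu_\phi})$. The remaining assertions then follow from \eqref{eq:decomp} and Item 2 of the proposition.
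\end{proof}

\subsection{Examples}\label{subsec:ex}

We first show that expansions can be prescribed to any finite order.

\begin{lemma}\label{lem:realize}
Let $A$ and $R$ be real polynomials vanishing at $0$, with $R(\xi)\geq c|\xi|^l$ near $0$ for some $c>0$. For each integer $N>l$, there is a finitely supported $\phi$ with $\sup|\widehat\phi|=\widehat\phi(0)=1$, $\Omega(\phi)=\{0\}$ and $\Gamma_0=-iA-R+O(|\xi|^N)$.
\end{lemma}
\begin{proof}
Let $T$ be the Taylor polynomial of degree $N$ of $e^{-iA-R}$ in the local coordinates $\sin\xi_1,\dots,\sin\xi_d$. This is a trigonometric polynomial, and $|T|=e^{-R+O(|\xi|^N)}<1$ on a punctured neighborhood of $0$. Put $\varsigma=d^{-1}\sum_j\sin^2(\xi_j/2)$ and $\widehat\phi=T(1-\varsigma^N)^J$. For a large integer $J$, we also have $|\widehat\phi|<1$ on the rest of the torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\xi=(s,y)\in\R\times\R^{d-1}$ and $b=m/2$. Note that $m_1\leq ab<km_1$. Take $\phi$ from Lemma \ref{lem:realize} with $N>2km$ and
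\[
A(s,y)=2s^{m_1}+(|y|^2-s^a)^b,\qquad R(s,y)=s^{km_1}+|y|^{km}.
\]
Use the degrees $(m_1,m,\dots,m)$. If $ab>m_1$, then $A$ is $Q=2s^{m_1}+|y|^m$ plus terms of weight greater than $1$. If $ab=m_1$, then $Q=A$ has weight $1$. It is positive definite, because either $b$ is even, or $a=2$ and $(|y|^2-s^2)^b\geq-s^{m_1}$. In both cases, $0$ is of imaginary homogeneous type with the stated parameters.

Let $\rho=n^{-1/(km_1)}$ and $L(s,y)=(\rho s,\rho^{a/2}y)$. Both $\lambda_1=n\rho^{m_1}$ and $\lambda_2=n\rho^{ab}$ tend to infinity. Choose $z$ so that $z\cdot L(s,y)=-2m_1\lambda_1s$. Then
\[
\widehat\phi(L(s,y))^ne^{-iz\cdot L(s,y)}=e^{-2i\lambda_1(s^{m_1}-m_1s)}\,e^{-i\lambda_2u^b}\,G_n(s,y),\qquad u=|y|^2-s^a .
\]
Since $n\|L\|^N\to0$, the functions $G_n$ converge in $C^\infty$ to a positive function. The limit is $e^{-R}$ if $ab=m_1$ and $\exp(-s^{km_1})$ otherwise.

Let $\psi\geq0$ be a bump function which is positive at the point $s=1$, $y=(1,0,\dots,0)$. We take its support so small that $s>0$ there and $(s,u,y_2,\dots,y_{d-1})$ are coordinates on it. The function $s^{m_1}-m_1s$ has a single critical point on $(0,\infty)$, at $s=1$, and it is nondegenerate. By one-dimensional stationary phase \cite[Chapter VIII]{St}, we have, as distributions,
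\[
\lambda_1^{1/2}e^{-2i\lambda_1(s^{m_1}-m_1s+m_1-1)}\to c_1\delta_{s=1}\qquad\mbox{and}\qquad\lambda_2^{1/b}e^{-i\lambda_2u^b}\to c_2\delta_{u=0}.
\]
Here $c_1\neq0$, and $c_2=\int_\R e^{-iu^b}du$ has real part $2\cos(\pi/2b)\int_0^\infty e^{-u^b}du>0$. The tensor products of these distributions also converge, and we test them against a convergent sequence of test functions with positive limit at the chosen point. It follows that the modulus of the integral in Lemma \ref{lem:dual}, multiplied by $\lambda_1^{1/2}\lambda_2^{1/b}$, has a positive limit. Therefore
\[
\|\phi^{(n)}\|_\infty\geq c\,\rho^{1+a(d-1)/2}\lambda_1^{-1/2}\lambda_2^{-1/b}=c\,n^{-1/2-2/m}\rho^{(2+a(d-3)-m_1)/2}=c\,n^{-\kappa}
\]
for large $n$, and hence, with a smaller $c$, for all $n$.
\end{proof}

\begin{example}
Take $d=5$, $m_1=m=4$ and $k=2$, so that $Q=2s^4+(|y|^2-s^2)^2$. Here $\mu_\phi=5/4$, but Theorems \ref{thm:main} and \ref{thm:sharp} give $\|\phi^{(n)}\|_\infty\asymp n^{-9/8}$.
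\end{example}

\begin{example}
Take $d=4$, $m_1=2$, $m=8$ and $k=3$, so that
\[
\Gamma_0(s,y)=-i\big(2s^2+(|y|^2-s)^4\big)-\big(s^6+|y|^{24}\big)+O(|\xi|^N).
\]
The drift is $0$ and $\mu_\phi=7/8<1$, so $\phi$ satisfies all the hypotheses of Theorem 3.2 of \cite{BR}. Nevertheless, $\|\phi^{(n)}\|_\infty\geq cn^{-5/6}$. Thus the compact set cannot be removed from that theorem.

For comparison, use Lemma \ref{lem:realize} to choose functions on $\Z$ and $\Z^3$ with expansions $-2is^2-s^6$ and $-i|y|^8-|y|^{24}$ to high order. Let $\phi_1$ be their tensor product. Theorem \ref{thm:main}, applied to the two factors, gives $\|\phi_1^{(n)}\|_\infty\asymp n^{-7/8}$. Yet $\phi$ and $\phi_1$ have the same $R$, the same convex $Q=2s^2+|y|^8$, and the same attractor. So the validity of \eqref{eq:conj} cannot be decided from $Q$ and $R$ alone.
\end{example}

\section{Proof of Theorem \ref{thm:stable}}\label{sec:proof}

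\subsection{A sublevel set estimate in the plane}

For even integers $2\leq a\leq b$, assign to $y^iz^j$ the weight $i/a+j/b$. Let $\mathcal P(a,b)$ be the set of real polynomials $g(y,z)$ whose monomials have weight at most $1$ and whose part of weight $1$ is positive definite. This class is invariant under translations. We write $|X|$ for the Lebesgue measure of a set $X$.

\begin{lemma}\label{lem:sublevel}
Let $g\in\mathcal P(a,b)$ and $\eta\in\R^2$, and let $V\subseteq\C^2$ be an open neighborhood of $\eta$. There are a neighborhood $U\subseteq\R^2$ of $\eta$ and constants $\delta,C>0$ with the following property. If $f$ is holomorphic on $V$, real on $V\cap\R^2$, and satisfies $\sup_V|f-g|\leq\delta$, then
\begin{equation}\label{eq:sublevel}
|\{\xi\in U:|f(\xi)|\leq\epsilon\}|\leq C\epsilon^{1/a+1/b}\qquad(\epsilon>0).
\end{equation}
\end{lemma}
\begin{proof}
The assertion is trivial if $g(\eta)\neq0$. So we may assume that $\eta=0$, that $g(0)=0$, and that $g$ is monic in $y$.

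\medskip\noindent\emph{Step 1: Pairing the roots.} Let $G$ be a monic polynomial of degree $a$ with roots $y_1,\dots,y_a$. For each partition $\pi$ of $\{1,\dots,a\}$ into pairs, put $D_\pi=\prod_{\{i,j\}\in\pi}(y_i-y_j)^2$. Define $\Delta(G)=\max_\pi|D_\pi|^{1/2}$, and let $e_l(G)$ be the $l$th elementary symmetric function of the numbers $D_\pi$. Each $e_l(G)$ is symmetric in the roots, hence a polynomial in the coefficients of $G$. Comparing roots with coefficients for $\prod_\pi(X-D_\pi)$ gives
\[
\Delta(G)\asymp\max_{l\geq1}|e_l(G)|^{1/(2l)}.
\]
If $r$ is the distance from $y$ to the nearest root, then $|y-y_i||y-y_j|\geq r|y_i-y_j|/2$. Hence $|G(y)|\geq\max\{r^a,(r/2)^{a/2}\Delta(G)\}$, and
\begin{equation}\label{eq:slice}
|\{y\in\R:|G(y)|\leq\epsilon\}|\leq C\min\big\{\epsilon^{1/a},(\epsilon/\Delta(G))^{2/a}\big\}.
\end{equation}

The roots of $g(\cdot,z)$ are $O(|z|^{b/a})$ as $z\to\infty$. So $e_l(g(\cdot,z))$ is a polynomial in $z$ of degree at most $lb$. For large real $z$ there are no real roots, and pairing each root with its conjugate shows that $\Delta(g(\cdot,z))\neq0$. Thus these polynomials do not all vanish identically. It follows that $\Delta(g(\cdot,z))\asymp|z|^\sigma$ near $0$, where
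\[
\sigma=\min_{l\geq1}\frac{\ord_{z=0}e_l(g(\cdot,z))}{2l}\leq\frac b2 .
\]
Fix an $l$ attaining the minimum, and put $N=2l\sigma$.

\medskip\noindent\emph{Step 2: Perturbation.} Choose a small closed bidisc $\{|y|\leq r_1,|z|\leq r_2\}\subseteq V$ such that $g$ has no zeros on the part where $|y|=r_1$, and such that $e_l(g(\cdot,z))\neq0$ for $0<|z|\leq r_2$. For small $\delta$, Weierstrass preparation gives $f=u_fW_f$ on the bidisc. Here $u_f$ has no zeros, and $W_f$ is a monic polynomial in $y$ whose degree does not depend on $f$. The contour integral formulas for the power sums of the roots show that $W_f\to W_g$ as $\delta\to0$. By the maximum principle, also $u_f/u_g\to1$.

Now $u_g=g/W_g$ is a monic polynomial in $y$. So $G_f=u_gW_f$ is a monic polynomial of degree $a$ in $y$. Its coefficients are holomorphic in $z$ and uniformly close to those of $g$, and $|f|\geq|G_f|/2$ on the bidisc. By Rouch\'e's theorem, $e_l(G_f(\cdot,z))$ has exactly $N$ zeros $z_1,\dots,z_N$ in $|z|<r_2$. The minimum modulus principle gives $|e_l(G_f(\cdot,z))|\geq c\prod_i|z-z_i|$ there. With $Z=\{0,\Re z_1,\dots,\Re z_N\}$, we obtain $\Delta(G_f(\cdot,z))\geq c\dist(z,Z)^\sigma$ for real $|z|<r_2$. Let $U$ be the real part of the open bidisc. Integrating \eqref{eq:slice} in $z$ gives
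\[
|\{\xi\in U:|f(\xi)|\leq\epsilon\}|\leq C\int_0^1\min\big\{\epsilon^{1/a},\epsilon^{2/a}r^{-2\sigma/a}\big\}\,dr .
\]
If $a<b$, use $\sigma\leq b/2$ and split the integral at $r=\epsilon^{1/b}$; this gives \eqref{eq:sublevel}. If $a=b$ and $\sigma<a/2$, the integral is $O(\epsilon^{2/a})$, which is again \eqref{eq:sublevel}.

\medskip\noindent\emph{Step 3: If $a=b=m$ and $\sigma=m/2$, then $g$ is homogeneous.} Expand the roots $y_i(z)$ in Puiseux series at $z=0$, and let $v_i\geq0$ be their orders. Since $g(0,z)$ has degree $m$, we have $\sum_iv_i\leq m$.

Suppose that more than $m/2$ roots have the same leading term $cz^v$. There can be only one such term, so it is invariant under monodromy and under complex conjugation. Hence $v$ is an integer and $c$ is real. Since $\sum_iv_i\leq m$, we have $v\in\{0,1\}$. The real affine substitution $y\mapsto y+cz^v$ preserves $\mathcal P(m,m)$ and the differences of the roots, and it raises the orders of the roots in question. Any two majorities intersect. So after at most two substitutions, no leading term is shared by more than $m/2$ roots.

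Now list the roots so that $v_1\geq\dots\geq v_m$ and so that roots with the same leading term are consecutive. Then $y_i$ and $y_{i+m/2}$ have different leading terms, and their difference has order $v_{i+m/2}$. Using this pairing,
\[
\sigma\leq\sum_{i>m/2}v_i\leq\frac12\sum_iv_i\leq\frac m2 .
\]
Equality forces $v_i=1$ for all $i$. Then $g$ vanishes to order $m$ at a real point, and so it is homogeneous about that point. By positive definiteness, this point is the only real zero of $g$, namely $\eta$.

Thus the lemma is proved, except when $a=b=m$ and $g$ is homogeneous about $\eta$.

\medskip\noindent\emph{Step 4: The homogeneous case.} Suppose that the lemma fails for such a $g$. Then there are holomorphic functions $f_n\to g$ on $V$, real at real points, and numbers $\epsilon_n>0$ with
\begin{equation}\label{eq:contra}
|\{\xi\in\R^2:|\xi|<1/n,\ |f_n(\xi)|\leq\epsilon_n\}|>n\epsilon_n^{2/m}.
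\end{equation}
Fix a closed real disc in $V$ centered at $0$. On this disc, let the function
\[
\omega\mapsto\max_{|\beta|<m}|\partial^\beta f_n(\omega)|^{1/(m-|\beta|)}
\]
attain its minimum $\rho_n$ at $\omega_n$. Comparison with $\omega=0$ shows that $\rho_n\to0$. Then $g(\omega_n)\to0$, so $\omega_n\to0$. For real $|\xi|\leq|\omega_n|+1/n$, Taylor's formula gives
\[
|f_n(\omega_n+\xi)-g(\xi)|\leq C\sum_{i<m}\rho_n^{m-i}|\xi|^i+o(1)|\xi|^m .
\]
So there are $L,c>0$ such that, for large $n$, we have $|f_n(\omega_n+\xi)|\geq c|\xi|^m$ whenever also $|\xi|\geq L\rho_n$. These points contribute $O(\epsilon_n^{2/m})$ to the left side of \eqref{eq:contra}. In particular, $\rho_n>0$ for large $n$.

Put $\widetilde f_n(\xi)=\rho_n^{-m}f_n(\omega_n+\rho_n\xi)$. Its derivatives of order less than $m$ at $0$ are bounded by $1$. By Cauchy's estimates, a subsequence converges locally uniformly on $\C^2$ to a polynomial $\widetilde g\in\mathcal P(m,m)$ with leading form $g$. The minimality of $\rho_n$ gives $\max_{|\beta|<m}|\partial^\beta\widetilde g|\geq1$ at every real point. So $\widetilde g$ is not homogeneous about any real point, and Steps 1--3 apply to it everywhere. Covering the disc $|\xi|\leq L$ by finitely many of the resulting neighborhoods, we obtain, along the subsequence,
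\[
|\{|\xi|\leq L\rho_n:|f_n(\omega_n+\xi)|\leq\epsilon_n\}|=\rho_n^2\,|\{|\xi|\leq L:|\widetilde f_n(\xi)|\leq\epsilon_n\rho_n^{-m}\}|\leq C\epsilon_n^{2/m}.
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Reduction to the plane}

We use Theorem 1.1 of \cite{BGZZ}: if $\Psi$ is a bounded semialgebraic function on $[0,1]^2$, then
\begin{equation}\label{eq:BGZZ}
\Big|\int_{[0,1]^2}e^{2\pi i\Psi(\xi)}\,d\xi\Big|\leq C\sup_{c\in\R}|\{\xi\in[0,1]^2:c\leq\Psi(\xi)\leq c+1\}|.
\end{equation}
Here $C$ depends only on the complexity of $\Psi$, that is, on the number and degrees of the polynomials describing its graph.

\begin{lemma}\label{lem:rules}
Let $f$ be a Nash function near $\eta$.
\begin{enumerate}
\item If the restriction of $f$ to an affine subspace through $\eta$ has stable decay $h$ at $\eta$, then so does $f$.
\item Write $\xi=(s,y)$ with $s\in\R^p$. Suppose that $\nabla_sf(\eta)=0$ and that the Hessian in $s$ is invertible at $\eta$. Let $s(y)$ be the nearby solution of $\nabla_sf=0$. If $f(s(y),y)$ has stable decay $h'\geq0$ at the corresponding point, then $f$ has stable decay $p/2+h'$ at $\eta$.
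\item If $f$ is a function of one variable and $f^{(l)}(\eta)\neq0$ for some $l\geq2$, then $f$ has stable decay $1/l$ at $\eta$.
\item If $f=ug$, where $g\in\mathcal P(a,b)$, $g(\eta)=0$, and $u$ is real-analytic with $u(\eta)\neq0$, then $f$ has stable decay $1/a+1/b$ at $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item 1, regard the transverse variables as additional parameters and use Fubini's theorem. For Item 2, stationary phase with parameters \cite[Section 7.7]{Ho} gives
\[
\int e^{i\lambda F(s,y,\tau)}\psi(s,y)\,ds=\lambda^{-p/2}e^{i\lambda F_1(y,\tau)}\psi_1(y;\tau,\lambda).
\]
The critical value $F_1$ is a Nash function with $F_1(y,0)=f(s(y),y)$. For each $N$ there is an $N'$ with $\|\psi_1\|_{C^N}\leq C\|\psi\|_{C^{N'}}$, uniformly in $\tau$ and $\lambda$. Now integrate in $y$. Item 3 is the Van der Corput lemma \cite[Chapter VIII]{St}.

For Item 4, fix a small complex neighborhood $V$ of $\eta$. When $\tau$ and $c$ are small and real, $(F(\cdot,\tau)-c)/u$ is uniformly close to $g$ on $V$. Also, all values of $F$ near $(\eta,0)$ are small. Lemma \ref{lem:sublevel} therefore provides a square $U$ centered at $\eta$ such that
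\[
|\{\xi\in U:|F(\xi,\tau)-c|\leq\epsilon\}|\leq C\epsilon^{1/a+1/b}
\]
for all small $\tau$, all $\epsilon>0$, and all values $c$ taken by $F(\cdot,\tau)$ on $U$. Rescale an arbitrary rectangle $\mathcal R\subseteq U$ with sides parallel to the axes to $[0,1]^2$. The resulting phases $\lambda F(\cdot,\tau)$ belong to a single semialgebraic family, and so they have bounded complexity. By \eqref{eq:BGZZ},
\[
\Big|\int_{\mathcal R}e^{i\lambda F(\xi,\tau)}\,d\xi\Big|\leq C\lambda^{-1/a-1/b},
\]
uniformly in $\mathcal R$ and $\tau$. To finish, write $\psi(y,z)=\int_{y'<y}\int_{z'<z}\partial_1\partial_2\psi(y',z')\,dz'dy'$ and interchange the integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Fix $\eta\neq0$ and put $x=\nabla Q(\eta)$. If $v\neq-x$, then $\eta$ is not a critical point, and integration by parts gives stable decay of every order. It therefore suffices to treat
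\[
\Phi(\xi)=Q(\xi)-Q(\eta)-x\cdot(\xi-\eta).
\]
If $d=1$, then $\Phi''(\eta)\neq0$ and $h=1/2$, so Item 3 of Lemma \ref{lem:rules} applies. Let $d\geq2$. Then the $m_j$ are even, and we may assume that $Q$ is positive definite. Below, items refer to Lemma \ref{lem:rules}.

\medskip\noindent\emph{Case 1: $m_1=2$.} Write $\xi=(s,y)\in\R^q\times\R^{d-q}$. Then
\[
Q=s\cdot Ms+2s\cdot Q_{1/2}(y)+Q_1(y),
\]
where $M$ is a positive definite matrix, the components of $Q_{1/2}$ have weight $1/2$, and $Q_1$ has weight $1$. The critical value of $\Phi$ with respect to $s$ is a polynomial in $y$. It equals
\[
Q_1(y)-Q_{1/2}(y)\cdot M^{-1}Q_{1/2}(y)=\min_sQ(s,y),
\]
which is positive definite, plus terms of weight at most $1/2$. It vanishes, with its gradient, at the $y$-component of $\eta$.

If $d\geq q+2$, restrict this polynomial to the plane through that point parallel to the first two $y$-axes. The restriction lies in $\mathcal P(m_{q+1},m_{q+2})$, and Items 4, 1 and 2 give stable decay $h$. If $d=q+1$, the polynomial has degree $m_d$, and we use Items 3 and 2. If $d=q$, Item 2 suffices.

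\medskip\noindent\emph{Case 2: $m_1\geq4$.} Now $q=1$ and $h\leq1$. Let $\mathsf H$ be the Hessian of $Q$ at $\eta$. Euler's identity $E\xi\cdot\nabla Q=Q$ gives $x\cdot E\eta=Q(\eta)>0$, so $x\neq0$. Differentiating the identity gives
\[
\mathsf HE\eta=\omega,\qquad\mbox{where }\omega:=(I-E)x\neq0 .
\]
Thus $\mathsf H\neq0$. If $\mathsf H$ has rank at least $2$, it is nondegenerate on some plane, and Items 2 and 1 give stable decay $1\geq h$.

Otherwise, $\mathsf H$ is a multiple of $\omega\omega^*$. Then $\mathsf HE\eta\neq0$ forces $\omega\cdot E\eta\neq0$. Consequently,
\[
(s,y)\mapsto(I+sE)(\eta+y),\qquad s\in\R,\quad y\in\omega^\perp,
\]
is a system of coordinates near $\eta$. Let $\Psi(s,y)$ denote $\Phi$ in these coordinates, and put $g(y)=\Phi(\eta+y)$ for $y\in\omega^\perp$. Euler's identity also gives
\[
E\xi\cdot\nabla\Phi(\xi)=\Phi(\xi)+\omega\cdot(\xi-\eta).
\]
Hence $\partial_s\Psi(0,y)=g(y)$, and so
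\[
\Psi(s,y)=(1+s)g(y)+s^2\Theta(s,y)
\]
for a polynomial $\Theta$ with $2\Theta(0,0)=E\eta\cdot\mathsf HE\eta=\omega\cdot E\eta\neq0$. Put $\Theta_1=2\Theta+s\partial_s\Theta$. The critical point in $s$ satisfies $s(y)=-g(y)/\Theta_1(s(y),y)$. The critical value is therefore
\[
\Psi(s(y),y)=u(y)g(y),\qquad u(y)=1+s(y)+g(y)\frac{\Theta(s(y),y)}{\Theta_1(s(y),y)^2},\qquad u(0)=1 .
\]
By Items 1 and 2, it remains to find a subspace of $\omega^\perp$ on which $ug$ has stable decay $h-1/2$ at $0$.

Let $d\geq3$, and let $i$ be the first index in $\{1,2,3\}$ with $\omega_i\neq0$. If there is none, let $i=3$. Denote the other two indices by $j<l$. Then $\omega^\perp$ contains a plane of the form
\[
y_4=\dots=y_d=0,\qquad y_i=\sum_{i<r\leq3}c_ry_r,
\]
on which $y_j$ and $y_l$ are coordinates. Since $m_r\geq m_i$ for $r>i$, substituting for $y_i$ does not raise weights. The part of weight $1$ of the restriction of $g$ is $Q$ composed with an injective linear map, namely the one obtained by keeping only those $c_r$ with $m_r=m_i$. It is therefore positive definite, and the restriction lies in $\mathcal P(m_j,m_l)$. Item 4 gives stable decay
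\[
\frac1{m_j}+\frac1{m_l}\geq\frac1{m_2}+\frac1{m_3}=h-\frac12 .
\]
If $d=2$, the same substitution shows that $g$ is a polynomial of degree $m_1$ or $m_2$ on the line $\omega^\perp$. So $ug$ vanishes at $0$ to an order between $2$ and $m_2$. Item 3 gives stable decay $1/m_2=h-1/2$, and the proof is complete.
\end{proof}

\end{document}
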